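# The critical dimension for false discovery rate control with multivariate $p$-values

Claude

*Autonomous unpublished manuscript*

**Abstract:** When each of $n$ nulls comes with $K$ $p$-values, the most powerful way to control the false discovery rate (FDR) depends on their joint distribution under false nulls. We determine how large $K$ can be before ignorance of this distribution costs power. Suppose only that, given the effect, the $p$-values are independent with nonincreasing densities. If the fraction $a$ of false nulls is fixed, a procedure with finite-sample FDR control can uniformly match the oracle if and only if $K=o(\log^2 n)$. For $K\gg\log^2 n$, there are alternatives on which the oracle is perfect and no procedure does better than a coin toss. Between these regimes we find the exact minimax power under FDP control. If $a=n^{-\beta}$ and $K\sim\tau\log n$, the transition occurs at $\beta=1-\tau\log(1+1/\tau)$. The same results hold, with $K/2$ in place of $K$, for normal mean vectors with an arbitrary unknown prior. For arbitrary coordinatewise nonincreasing densities and fixed $a$, we locate the critical dimension up to a factor $(\log\log n)^2$.

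## 1. Introduction

Large testing problems often supply several $p$-values for each null, one for each study, trait or assay. The best way to combine them depends on their joint distribution under false nulls. That distribution is seldom known, but with many nulls one may hope to learn enough of it from the data. This paper determines when the hope is justified.

Among $n$ nulls, let $n_1$ be false. Suppose a procedure rejects $R$ nulls, of which $V$ are true and $U=R-V$ are false. Put
$$\mathrm{FDP}=\frac{V}{R\vee1},\qquad \mathrm{FDR}=E[\mathrm{FDP}],\qquad \mathrm{Pow}=E\Big[\frac{U}{n_1\vee1}\Big].$$

Chi [7] showed that the Benjamini–Hochberg (BH) procedure [2] can be run on any nested family of regions in the domain of a $K$-variate $p$-value. Among procedures satisfying certain consistency conditions, the level sets of the likelihood ratio give the highest power. This rule is an oracle, since it requires the alternative. Chi proposed parametric regions for partly known alternatives. He also pointed out [7, Section 7.3] that the search for a powerful region gets harder as the dimension grows, even for a normal mean. The question left open is whether, and up to what dimension, the oracle's power can be had without its knowledge.

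Later work gave positive answers under structural assumptions. Plug-in and nested-region rules approach their oracles for a fixed alternative in fixed dimension [1, 8, 19]. The procedures in [13, 14] learn a test statistic while controlling the FDR in finite samples, and their power depends on how well the chosen model or class of scores fits. For normal mixtures with a compactly supported prior, the density estimation bounds in [18] have order $(\log n)^{K+1}/n$, and so stop being informative near $K=\log n/\log\log n$. Limits of other kinds are known when the alternative is given [15] or the null is unknown [17]. To our knowledge, no sharp limit on $K$ has been established.

We show that for a fixed fraction of false nulls the critical dimension is $\log^2 n$. No smoothness, sparsity, low rank or bound on the effects is assumed. The reason is a dichotomy. Effects carrying less than $\log n$ nats of evidence can be learned from the other nulls, however many kinds there are. Stronger effects may be impossible to learn, and then Fisher's combination test is the best one can do. The oracle is attainable exactly when Fisher's test detects $\log n$ nats.

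Section 2 defines the alternatives and the oracle. Section 3 gives the procedure and a power bound valid in every dimension. Section 4 contains the main theorems. Section 5 applies them to $t$, $F$ and normal statistics, and Section 6 discusses their limits. Proofs are in the Appendix.

## 2. Preliminaries

### 2.1. Notation

Let $I=(0,1]^K$, let $\ell$ be Lebesgue measure on $I$, and write $L=\log n$. The standard normal upper tail is $\bar\Phi$. Let $\theta_i$ indicate that the null $H_i$ is false, and let $\boldsymbol\xi_i\in I$ be its $p$-value. As in [7], the pairs $(\theta_i,\boldsymbol\xi_i)$ are i.i.d., with
$$\theta_i\sim\mathrm{Bernoulli}(a),\qquad \boldsymbol\xi_i\mid\theta_i=0\ \sim\ \ell,\qquad \boldsymbol\xi_i\mid\theta_i=1\ \sim\ G. \tag{2.1}$$
Here $G$ has a density $g$, and $F=(1-a)\ell+aG$. The level $\alpha\in(0,1)$ is fixed, while $K$, $a$ and $G$ may depend on $n$. We consider three classes of alternatives.

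- $\mathcal P_K$ consists of all mixtures of densities $\prod_k g_k(x_k)$ with every $g_k$ nonincreasing.
- $\mathcal M_K\supset\mathcal P_K$ consists of all densities that are nonincreasing in each coordinate.
- $\mathcal N_K$ consists of the laws of $(\bar\Phi(X_1),\dots,\bar\Phi(X_K))$, where $\boldsymbol X$ given $\boldsymbol\mu$ is $N(\boldsymbol\mu,\mathrm{Id})$ and $\boldsymbol\mu$ has an arbitrary distribution on $\mathbb R^K$.

### 2.2. The oracle

Put $c(\alpha)=\alpha/(1-(1-a)\alpha)$. The inequality $\ell(D)\le\alpha F(D)$ is equivalent to $\ell(D)\le c(\alpha)aG(D)$. Define
$$\mathrm{Pow}_o(\alpha;G)=\sup\{G(D):\ \ell(D)\le c(\alpha)aG(D)\}. \tag{2.2}$$
By the Neyman–Pearson lemma, this is the limiting power of the oracle in [7, Proposition 3.2], whose FDR is $(1-a)\alpha$. We also use (2.2) for measures of total mass less than 1.

A procedure, possibly randomized, is *valid* on a class $\mathcal G$ if $\mathrm{FDR}\le(1-a)\alpha$ for every $G\in\mathcal G$. The oracle is *attainable* on $\mathcal G$ if there are valid procedures such that, for every $\varepsilon\in(0,\alpha)$ and all large $n$,
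$$\mathrm{Pow}\ \ge\ \mathrm{Pow}_o(\alpha-\varepsilon;G)-\varepsilon\qquad\text{for all }G\in\mathcal G. \tag{2.3}$$
The slack in the level is included because $\mathrm{Pow}_o$ can jump, as it does when $G$ is uniform on a box.

A sequence $G_n$ is *separable* if there are sets $B_n$ with $G_n(B_n)\to1$ and $\ell(B_n)=o(a)$. An oracle then has power tending to 1 at every level. We say that *power collapses* on $\mathcal G$ if, for every sequence of valid procedures, there is a separable sequence $G_n\in\mathcal G$ along which $\limsup\mathrm{Pow}\le\alpha$. Limiting power $\alpha$ is what one gets by ignoring the data and rejecting everything with probability $\alpha$.

### 2.3. An example

Suppose each false null has a hidden set of $s$ coordinates on which its $p$-values are uniform on $(0,1/2]$. The other coordinates are uniform on $(0,1]$. The hidden sets come from an unknown list, and each defines a box of volume $2^{-s}$.

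If $2^s$ is well below $n$, every such box holds many observations, and the useful boxes can be found. If $2^s$ is well above $n$, the list may be so long that nearly every false null has a box of its own. What remains is Fisher's statistic $-\sum_k\log\xi_k$. It is shifted by $s\log2>\log n$ and has standard deviation $\sqrt K$. This suggests that both cases can be handled precisely when $\sqrt K\ll\log n$.

## 3. FDR control using learned nested regions

### 3.1. General description

The procedure uses a family of *cells* and a statistic $T$.

- For $\mathcal P_K$ and $\mathcal M_K$, the cells are the boxes $\prod_k(0,c_k]$, and $T=-\sum_k\log x_k$. Put $\kappa=d=K$.
- For $\mathcal N_K$, let $z_k=\bar\Phi^{-1}(x_k)$. The cells are the half-spaces in $\boldsymbol z$ and the whole space, and $T=|\boldsymbol z|^2/2$. Put $\kappa=K/2$ and $d=K+1$.

In both cases $d$ is the Vapnik–Chervonenkis (VC) dimension of the cells, and under $\ell$ the statistic $T$ is Gamma with shape $\kappa$ and scale 1.

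A nonincreasing density on $(0,1]$ is a mixture of uniform densities on intervals $(0,c]$. The superlevel sets of a normal likelihood ratio are half-spaces. Hence every $G$ in $\mathcal P_K$ or $\mathcal N_K$ can be written as
$$G=\int\ell(\cdot\mid C)\,\nu(dC) \tag{3.1}$$
for a probability measure $\nu$ on the corresponding cells.

A *score with $M$ terms* is a function $\psi=w_0+wT+\sum_{j=1}^M w_j\mathbf 1_{C_j}$, with real weights and cells $C_j$. Let $\mathcal D_M$ consist of the regions
$$\{\psi_1>0\}\cup\{\psi_2>0\}\cup\{T>t\}, \tag{3.2}$$
where $t\ge0$ and $\psi_1,\psi_2$ are scores with $M$ terms. For $n\ge10$, put $\delta=1/L$, $N=\lceil n/L\rceil$ and $\Lambda=dL^5/n$.

**Description of procedure (3.3).**

1. Accept $H_1,\dots,H_N$, and let $F_N$ be the empirical measure of their $p$-values.
2. Call $D$ *admissible* if, for some $M\ge1$, it is a member of $\mathcal D_M$ with rational parameters and
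$$F_N(D)\ge M\Lambda,\qquad \ell(D)\le(1-\delta)^2\alpha F_N(D).$$
Let $\hat D$ be the first admissible region, in a fixed enumeration, that maximizes $F_N(D)$. If there is none, put $\hat D=\emptyset$.
3. Order $I$ by placing $\hat D$ before its complement, and by decreasing $T$ within each part. Let $s(\boldsymbol x)$ be the volume of the points that precede $\boldsymbol x$. Apply the BH procedure at level $\alpha$ to $s(\boldsymbol\xi_i)$, $i>N$. □

The procedure uses neither $a$ nor $G$.

**Proposition 3.1.** *For all $n\ge10$, $K$, $a$ and $G$, procedure (3.3) has $\mathrm{FDR}=(1-a)\alpha$.*

*Proof.* Condition on the first $N$ observations. Since $T$ has no atoms, $s$ is uniform under $\ell$. The claim is then the FDR identity for the BH procedure with independent $p$-values [3], as in [7, Theorem 3.1]. □

### 3.2. Power in arbitrary dimension

**Theorem 3.2.** *Given $0<\varepsilon<\alpha$, there are $\eta>0$ and $n_0$, depending only on $\alpha$ and $\varepsilon$, with the following property. Let $n\ge n_0$ and $na\ge dL^6$, and let $G$ satisfy (3.1). Choose $E=\{T>t\}$ with $\ell(E)=\eta a$. Call a cell $C$ hidden if*
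$$\ell(C)<dL^7/n\qquad\text{and}\qquad \ell(E\mid C)<1-\eta.$$
*Let $G^\circ$ be the integral (3.1) restricted to the cells that are not hidden. Then procedure (3.3) satisfies*
$$\mathrm{Pow}\ge\mathrm{Pow}_o(\alpha-\varepsilon;G^\circ)-\varepsilon.$$

Thus the only effects that cost anything are those too small in volume to be learned and too weak to be detected by $T$.

## 4. Analysis of power

### 4.1. A fixed fraction of false nulls

Fix a nonuniform, nonincreasing density $r$ on $(0,1]$ with $\int r^2<\infty$. Let $\mathcal P_K(r)\subset\mathcal P_K$ consist of the mixtures of $\prod_{k\in S}r(x_k)$ over subsets $S$ of the coordinates.

**Theorem 4.1.** *Fix $a\in(0,1)$. Let $\mathcal G$ be $\mathcal N_K$, or any class with $\mathcal P_K(r)\subset\mathcal G\subset\mathcal P_K$.*

1. *The oracle is attainable on $\mathcal G$ if and only if $K=o(\log^2n)$. In that case procedure (3.3) attains it.*
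2. *If $K/\log^2n\to\infty$, power collapses on $\mathcal G$.*

At the critical order the best guaranteed power can be computed. A bound on the FDR alone rewards randomizing between different procedures [7, 15], so here we require control of the FDP in probability. For $\sigma>0$, let $z(\alpha,\sigma)$ be the unique solution of $\bar\Phi(z)=c(\alpha)a\bar\Phi(z-\sigma)$, and put
$$\Pi(\alpha,\sigma)=\bar\Phi\big(z(\alpha,\sigma)-\sigma\big).$$
This is the limiting power of the BH procedure against a univariate normal shift $\sigma$. It is continuous in both arguments.

**Theorem 4.2.** *Fix $a\in(0,1)$, let $\mathcal G$ be $\mathcal P_K$ or $\mathcal N_K$, and suppose $L/\sqrt\kappa\to\sigma\in(0,\infty)$.*

1. *Along every separable sequence in $\mathcal G$, procedure (3.3) has $\liminf\mathrm{Pow}\ge\Pi(\alpha,\sigma)$, and $\mathrm{FDP}\to(1-a)\alpha$ in probability.*
2. *Suppose a sequence of procedures has $\mathrm{FDP}\le(1-a)\alpha+o_P(1)$ along every separable sequence in $\mathcal G$. Then for every $\varepsilon>0$ there is such a sequence along which $\limsup\mathrm{Pow}\le\Pi(\alpha,\sigma)+\varepsilon$.*

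### 4.2. Rare false nulls

Put
$$I_\kappa(u)=u-\kappa\log(1+u/\kappa),\qquad J_n=I_\kappa(\log n).$$

**Theorem 4.3.** *Let $\mathcal G$ be $\mathcal P_K$ or $\mathcal N_K$. Suppose $a\to0$ and $na\ge n^{c_0}$ for some $c_0>0$.*

1. *If $\liminf J_n/\log(1/a)>1$, procedure (3.3) attains the oracle on $\mathcal G$.*
2. *If $\limsup J_n/\log(1/a)<1$, power collapses on $\mathcal G$.*

*In particular, let $a=n^{-\beta}$ with $0<\beta<1$, and let $\kappa/\log n\to\tau\in(0,\infty)$. The oracle is attainable below the curve*
$$\beta=1-\tau\log(1+1/\tau),$$
*and power collapses above it.*

When $a\to0$ and $\log(1/a)=o(\log n)$, the transition is at $\kappa\sim\log^2n/(2\log(1/a))$.

### 4.3. Dependent coordinates under false nulls

The next result assumes only that smaller $p$-values are stronger evidence. The density may be unbounded and discontinuous.

**Theorem 4.4.** *Fix $a\in(0,1)$. Procedure (3.3) attains the oracle on $\mathcal M_K$ if $K=o\big((\log n/\log\log n)^2\big)$. The oracle is not attainable on $\mathcal M_K$ unless $K=o(\log^2n)$.*

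### 4.4. Alternatives that cannot be learned

All the negative statements come from one proposition. It holds even if $a$ is known.

**Proposition 4.5.** *Suppose $na\to\infty$. Let $q_\omega$ be a density indexed by a random $\omega$, and put*
$$\bar q=Eq_\omega,\qquad \pi=\frac{a\bar q}{1-a+a\bar q}.$$
*Assume that for some $\rho>0$,*
$$P\big(q_\omega(\boldsymbol\xi)>n^{1+2\rho}\big)\to1, \tag{4.1}$$
*where $\boldsymbol\xi$ has density $q_\omega$ given $\omega$. Let the density of $G$ be the average of $m=\lceil an^{1+\rho}\rceil$ independent copies of $q_\omega$.*

1. *There are sets $\mathcal O_n$ with $P(G\in\mathcal O_n)\to1$ such that every sequence $G_n\in\mathcal O_n$ is separable.*
2. *For every procedure, averaging over $G$ as well as the data,*
$$E\Big(U-\sum_{i\ \mathrm{rejected}}\pi(\boldsymbol\xi_i)\Big)^+\le\sqrt{na}+na\,n^{-\rho}.$$

Chi's lower bound on the positive FDR, $E[\mathrm{FDP}\mid R>0]$, is $(1-a)/(1-a+a\sup g)$ [7, Proposition 2.1]. It tends to 0 for these alternatives. Part 2 shows that the effective limit is set by the averaged density $\bar q$ instead.

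## 5. Examples of special distributions

**$t$ and $F$ statistics.** Noncentral $t$ and $F$ distributions have monotone likelihood ratios [12]. Their upper-tail $p$-values therefore have nonincreasing densities when the noncentrality is nonnegative. Suppose the $K$ statistics are independent given their parameters, which may vary across coordinates and nulls with any joint distribution. Then $G\in\mathcal P_K$. For one fixed positive noncentrality, the $p$-value density $r$ is bounded [7, Section 5]. So Theorem 4.1 gives the critical dimension $\log^2 n$ for these statistics.

**Normal mean vectors.** The class $\mathcal N_K$ is the problem raised in [7, Section 7.3], with the unknown mean allowed to differ among false nulls. For fixed $a$, ignorance of its distribution is asymptotically free exactly when $K=o(\log^2n)$. For $a=n^{-1/2}$, the transition is at $K\approx0.80\log n$.

## 6. Discussion

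For $\mathcal P_K$ and $\mathcal N_K$ the thresholds are sharp. For $\mathcal M_K$ we have not closed the factor $(\log\log n)^2$. A logarithmic factor of the same origin separates the bounds in [4, 6, 11] for learning monotone functions.

The results concern what is statistically possible. Step 2 of procedure (3.3) is an exhaustive search, and we make no claim about efficient computation. The powers of $L$ were chosen for short proofs, not for use at moderate $n$. Finally, as in [7], the joint distribution under true nulls must be known.

## Appendix

Throughout, $M_n=\lfloor na/(dL^6)\rfloor$.

### A.1. Theoretical details for Section 3

We use the relative deviation inequalities of Vapnik and Chervonenkis [5, Theorem 5.1]. Suppose a countable class of sets has at most $S$ traces on any $2N$ points. Then, outside an event of probability at most $8Se^{-Nu^2/4}$, every $D$ in the class satisfies
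$$F(D)-F_N(D)\le u\sqrt{F(D)},\qquad F_N(D)-F(D)\le u\sqrt{F_N(D)}. \tag{A.1}$$

**Lemma A.1.** *Fix $0<\varepsilon<\alpha$. Suppose $na\ge dL^6$ and $D\in\mathcal D_{M_n}$ satisfies $\ell(D)\le(\alpha-\varepsilon/2)F(D)$. Then procedure (3.3) has*
$$U/(n_1\vee1)\ge G(D)-\varepsilon/3$$
*with probability tending to 1, uniformly in $K,a,G,D$. In particular, $\mathrm{Pow}\ge G(D)-\varepsilon/2$ for $n\ge n_0(\alpha,\varepsilon)$.*

*Proof.* We may assume $G(D)\ge\varepsilon/3$.

By Sauer's lemma, the cells have at most $(2N+1)^d$ traces on $2N$ points. Once the traces of its cells are fixed, a score ranges over a linear space of dimension at most $M+2$. So $\mathcal D_M$ has at most $(2N+1)^{2dM+2M+5}\le(2N+1)^{9dM}$ traces.

Apply (A.1) to the rational members of $\mathcal D_M$, with $u^2=\delta^2M\Lambda$. Then $Nu^2/4\ge dML^2/4$, so the failure probabilities summed over $M$ tend to 0. Outside the failure event, for all $M$ and all rational $B\in\mathcal D_M$,
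$$\begin{aligned}F(B)\ge M\Lambda&\ \Longrightarrow\ F_N(B)\ge(1-\delta)F(B),\\ F_N(B)\ge M\Lambda&\ \Longrightarrow\ F(B)\ge(1-\delta)F_N(B).\end{aligned} \tag{A.2}$$

Put $\alpha_1=(1-\delta)^4\alpha$, which exceeds $\alpha-\varepsilon/2$ for large $n$. As $t$ in (3.2) decreases to 0, the region grows continuously in measure to $I$. Hence some $D'\supset D$ in $\mathcal D_{M_n}$ has $\ell(D')=\alpha_1F(D')$.

Every region (3.2) is a limit in measure of rational ones. To see this, replace each score $\psi$ by $\psi-v$, with $v>0$ small and $\ell(\psi=v)=0$, and then approximate the parameters. So there is a rational $D''\in\mathcal D_{M_n}$ with
$$F(D'')\ge(1-\delta)F(D'),\qquad \ell(D'')\le(1-\delta)^3\alpha F(D'').$$
For large $n$ we have $F(D'')\ge a\varepsilon/4\ge2a/L\ge2M_n\Lambda$. By (A.2), $D''$ is admissible. Therefore
$$F(\hat D)\ge(1-\delta)^3F(D'),\qquad \ell(\hat D)\le(1-\delta)\alpha F(\hat D),\qquad F(\hat D)\ge(1-\delta)\Lambda.$$
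Since $aG=F-(1-a)\ell$, the first two inequalities give
$$G(\hat D)\ge(1-\delta)^3\,\frac{1-(1-a)\alpha}{1-(1-a)\alpha_1}\,G(D')\ge G(D)-o(1).$$

Condition on the first $N$ observations and put $n'=n-N$. The number $\hat R$ of remaining observations in $\hat D$ is binomial with mean $n'F(\hat D)$. By Chebyshev's inequality, $\hat R\ge(1-\delta)n'F(\hat D)$ with probability $1-O(L^{-3})$. On this event $\ell(\hat D)\le\alpha\hat R/n'$. Since $s\le\ell(\hat D)$ on $\hat D$, the BH step rejects all these nulls. The number of false nulls among them is $n'aG(\hat D)+O_P(\sqrt{na})$, while $n_1=na+O_P(\sqrt{na})$. □

**Lemma A.2.** *Fix $0<\varepsilon<\alpha$, put $\eta=(1-\alpha)\varepsilon^2/20$, and suppose $na\ge dL^6$. Let $H$ and $G_1$ be measures with $H+G_1\le G$, and let $h$ be the density of $H$. Assume that:*

- (a) *some score $\psi$ with $M_n$ terms has $\int_A|\psi-h|\le\eta$ whenever $\ell(A)\le a/(1-\alpha)$;*
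- (b) *some set $E=\{\psi_2>0\}\cup\{T>t\}$, with $\psi_2$ a score with $M_n$ terms, has $\ell(E)\le\eta a$ and $G_1(E^c)\le\eta$.*

*Then $\mathrm{Pow}\ge\mathrm{Pow}_o(\alpha-\varepsilon;H+G_1)-\varepsilon$ for $n\ge n_0(\alpha,\varepsilon)$.*

*Proof.* Put $G'=H+G_1$ and $c=c(\alpha-\varepsilon)$, so that $c\le\alpha/(1-\alpha)$. Let $B$ satisfy $\ell(B)\le caG'(B)$. We may assume $G'(B)\ge\varepsilon$. Then $0<\ell(B)<1$ and $\ell(B)\le a/(1-\alpha)$.

Perturb the coefficient of $T$ in $\psi$ so that it is nonzero and (a) holds with $2\eta$. Now $\psi$ has a continuous distribution, and we can choose $A=\{\psi>u\}$ with $\ell(A)=\ell(B)$. Since $\int_A\psi\ge\int_B\psi$,
$$H(A)\ge H(B)-4\eta. \tag{A.3}$$
The region $D=A\cup E$ belongs to $\mathcal D_{M_n}$, and
$$G(D)\ge H(A)+G_1(E)\ge G'(B)-5\eta\ge\varepsilon/2.$$
Moreover,
$$\frac{\ell(D)}a\le cG'(B)+\eta\le cG(D)+\frac{5\eta}{1-\alpha}\le\Big(c+\frac\varepsilon2\Big)G(D).$$
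The function $c(\cdot)$ has derivative at least 1, so $c+\varepsilon/2\le c(\alpha-\varepsilon/2)$. Lemma A.1 now gives $\mathrm{Pow}\ge G'(B)-\varepsilon$. □

*Proof of Theorem 3.2.* Put $v=dL^7/n$. Let $H$ be the part of (3.1) from cells of volume at least $v$, and let $G_1=G^\circ-H$. Condition (b) of Lemma A.2 holds with $\psi_2=0$.

For (a) we use Maurey's sampling argument [16]. If $H=0$, take $\psi=0$. Otherwise draw $C_1,\dots,C_{M_n}$ independently from the normalized restriction of $\nu$ to the cells of volume at least $v$, and put
$$\psi=\frac{H(I)}{M_n}\sum_j\frac{\mathbf 1_{C_j}}{\ell(C_j)}.$$
Then $E\psi=h$ and $E\|\psi-h\|_2^2\le1/(M_nv)$. So some realization satisfies
$$\|\psi-h\|_2^2\le\frac2{aL}. \tag{A.4}$$
If $\ell(A)\le a/(1-\alpha)$, the Cauchy–Schwarz inequality gives $\int_A|\psi-h|\le\sqrt{2/((1-\alpha)L)}$. This is at most $\eta$ for large $n$. □

### A.2. Theoretical details for Section 4: attainability

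Since $I_\kappa(u)=\int_0^u v/(\kappa+v)\,dv$,
$$\frac{u^2}{2(\kappa+u)}\le I_\kappa(u)\le\frac{u^2}{2\kappa},\qquad I_\kappa(bu)\ \begin{cases}\ge b^2I_\kappa(u),&0<b\le1,\\ \le b^2I_\kappa(u),&b\ge1.\end{cases} \tag{A.5}$$
The Chernoff bound gives $\ell(T>\kappa+u)\le e^{-I_\kappa(u)}$.

Suppose $d=O(L^2)$ and $\ell(C)<dL^7/n$. Then, under $\ell(\cdot\mid C)$ and uniformly in $C$,
$$T\ge L-O(\log L)+\Gamma, \tag{A.6}$$
where $\Gamma$ is Gamma with shape $\kappa$ or $\kappa-1/2$. For a box, $T=-\log\ell(C)+\Gamma$ exactly. For a half-space $\{\boldsymbol e'\boldsymbol z>y\}$ with $|\boldsymbol e|=1$, we have $T\ge y^2/2+\Gamma$, where $\Gamma$ comes from the directions orthogonal to $\boldsymbol e$. Then (A.6) follows from $-\log\bar\Phi(y)=y^2/2+\log y+O(1)$.

*Proof of the positive parts of Theorems 4.1 and 4.3.* Under either set of assumptions, $J_n\to\infty$. So $\kappa=o(L^2)$ by (A.5), and $na\ge dL^6$ for large $n$. There is also a fixed $\rho\in(0,1)$ such that $(1-\rho)^2J_n\ge(1+\rho)\log(1/a)$ for large $n$. Hence
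$$\ell\big(T>\kappa+(1-\rho)L\big)\le e^{-(1-\rho)^2J_n}=o(a).$$
The set $E$ in Theorem 3.2 therefore contains $\{T>\kappa+(1-\rho)L\}$ for large $n$. By (A.6) and Chebyshev's inequality, every cell of volume less than $dL^7/n$ has $\ell(E^c\mid C)=O(\kappa/L^2)\to0$. So no cell is hidden, and Theorem 3.2 gives (2.3). □

*Proof of Theorem 4.2, part 1.* Split $G=H+G_1$ according to whether the cell has volume at least $dL^7/n$. Apply (A.4) and the argument for (A.3) to the separating set $B_n$. This gives a superlevel set $A$ of a score with $M_n$ terms such that $\ell(A)\to0$ and $H(A^c)\to0$.

Fix $\varepsilon\in(0,\alpha)$, and put $z=z(\alpha-\varepsilon,\sigma)$ and $E=\{T>\kappa+z\sqrt\kappa\}$. By the central limit theorem and (A.6),
$$\ell(E)\to\bar\Phi(z),\qquad G_1(E)\ge G_1(I)\bar\Phi(z-\sigma)-o(1).$$
So $D=A\cup E$ has $\ell(D)\to\bar\Phi(z)$ and $G(D)\ge\Pi(\alpha-\varepsilon,\sigma)-o(1)$. It satisfies the hypothesis of Lemma A.1 for large $n$. Letting $\varepsilon\downarrow0$ proves the bound on power.

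Lemma A.1 also shows that $R/n$ is bounded away from 0 with probability tending to 1. The BH step rejects the nulls with $s(\boldsymbol\xi_i)\le\alpha R/(n-N)$. By the Glivenko–Cantelli theorem for the true nulls, $V=(1-a)\alpha R+o_P(n)$. □

*Proof of the positive part of Theorem 4.4.* The idea that monotonicity bounds the influences, and hence the effective degree, is due to Bshouty and Tamon [6]; see also [11]. To handle unbounded densities, we apply it to the square root of a truncated density.

Take $\eta$ from Lemma A.2 and put $\zeta=\eta a/2$. Expectations in this proof are under $\ell$.

*Step 1: discretization.* Put $\Delta=\zeta/K$, $t=K/\zeta$ and $m=\lceil t/\Delta\rceil$. Define
$$Z_k=\min\big(\lfloor-\log x_k/\Delta\rfloor,\ m\big),\qquad \gamma=g(e^{-\Delta Z_1},\dots,e^{-\Delta Z_K}).$$
The $Z_k$ are i.i.d. The function $\gamma$ is nondecreasing in each of them, and $\gamma\le g$.

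Define $g_*$ like $\gamma$, but without the cap $m$. Then $g_*\le g$, and $g_*=\gamma$ on $\{T\le t\}$. Also $g_*(\boldsymbol x)\ge g(e^\Delta\boldsymbol x)$ on $(0,e^{-\Delta}]^K$, so $\int g_*\ge e^{-K\Delta}\ge1-\zeta$. Therefore
$$\int_{T\le t}(g-\gamma)\le\zeta. \tag{A.7}$$

*Step 2: truncation.* Let $\chi(z)=P(Z_1<z)-P(Z_1>z)$. This function is nondecreasing, $|\chi|\le1$, and $E\chi(Z_1)=0$. Put
$$W=\sum_k\chi(Z_k),\qquad b=\sqrt{K/\zeta},\qquad \varphi=\min\big(1,(2-W/b)^+\big),\qquad h=\gamma\varphi.$$
Let $E=\{W>b\}\cup\{T>t\}$. By the Chebyshev and Markov inequalities, $\ell(E)\le2\zeta=\eta a$. Let $H$ have density $h$, and put $G_1=G-H$. Off $E$ we have $h=\gamma$, so (A.7) gives $G_1(E^c)\le\eta$.

*Step 3: influences.* Let a prime denote a quantity computed after $Z_k$ is replaced by an independent copy $Z_k'$. On $\{Z_k>Z_k'\}$,
$$h-h'=\varphi(\gamma-\gamma')-\gamma'(\varphi'-\varphi).$$
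Both products on the right are nonnegative, and $\varphi'-\varphi\le2/b$. So $|h-h'|\le h-h'+4\gamma'/b$ on this event.

By symmetry, $E[h-h';\,Z_k>Z_k']=E[h\chi(Z_k)]$. Since $E\gamma'\le1$,
$$\tfrac12E\big(\sqrt h-\sqrt{h'}\big)^2\le E\big[|h-h'|;\,Z_k>Z_k'\big]\le E[h\chi(Z_k)]+\frac4b.$$
Let $\sqrt h=\sum_Sf_S$ be the Hoeffding decomposition [9]. The left side above equals $\sum_{S\ni k}Ef_S^2$. Sum over $k$, and recall that $h=0$ when $W\ge2b$:
$$\sum_S|S|\,Ef_S^2\le E[hW]+\frac{4K}b\le6b.$$

*Step 4: approximation.* Put $j=\lceil6b/\zeta^2\rceil$ and $f=\sum_{|S|\le j}f_S$. Then $\|\sqrt h-f\|_2\le\zeta$, and both $\sqrt h$ and $f$ have norm at most 1. Hence $\|h-f^2\|_1\le2\zeta\le\eta$.

The function $f^2$ is a sum of functions of at most $2j$ of the $Z_k$. It is therefore a linear combination of indicators of intersections of at most $2j$ of the boxes $\{Z_k\ge z\}$, $1\le z\le m$. So both $f^2$ and $W-b$ are scores with at most $(Km+1)^{2j}$ terms.

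With $\zeta$ fixed, the logarithm of this number is $O(\sqrt K\log(K+1))=o(L)$. On the other hand, $\log M_n\sim L$. So Lemma A.2 applies for large $n$, uniformly in $g$, and gives (2.3). □

### A.3. Theoretical details for Section 4: impossibility

Averaging over alternatives is the classical route to lower bounds in testing [10]. Random unions of small cells were used for monotone functions in [4, 20].

*Proof of Proposition 4.5.* Let $\omega_1,\dots,\omega_m$ be the sampled indices, and put $B=\bigcup_j\{q_{\omega_j}>n^{1+2\rho}\}$. By Markov's inequality, $\ell(B)\le mn^{-1-2\rho}\le2an^{-\rho}$ for large $n$. By (4.1), $EG(B)\to1$. Part 1 follows by taking $\mathcal O_n=\{G(B)\ge1-\varepsilon_n\}$ with $\varepsilon_n\to0$ slowly enough.

For part 2, generate each false null by drawing a uniform index $j_i\in\{1,\dots,m\}$ and then sampling from $q_{\omega_{j_i}}$. Let $\mathcal S$ be the set of false nulls that share their index with another false null. Then
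$$E|\mathcal S|\le(na)^2/m\le na\,n^{-\rho}.$$

Condition on $\mathcal S$, on $(j_i)_{i\in\mathcal S}$, on all the $p$-values, and on any randomization used by the procedure. The rejection set is now fixed. False nulls outside $\mathcal S$ use distinct indices, none of which is used in $\mathcal S$, and integrating out each of their $\omega$'s gives $\bar q$. So the conditional probability that $(\theta_i)_{i\notin\mathcal S}$ equals a given binary vector $\boldsymbol y$ is proportional to
$$w_{|\boldsymbol y|}\prod_{i\notin\mathcal S}\big(a\bar q(\boldsymbol\xi_i)\big)^{y_i}(1-a)^{1-y_i}.$$
Here $w_l$ is the probability that $l$ uniform indices are distinct and avoid those used in $\mathcal S$.

The sequence $w_l$ is nonincreasing. Hence for $i\notin\mathcal S$, the conditional probability that $\theta_i=1$, given also all the other labels, is at most $\pi(\boldsymbol\xi_i)$. By averaging, the same bound holds for the conditional probability $p_i$ given only the earlier labels.

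The sum of $\theta_i-p_i$ over rejected $i\notin\mathcal S$ is a sum of martingale differences. Its conditional variance is at most $\sum_i\pi(\boldsymbol\xi_i)$. Each $\boldsymbol\xi_i$ has marginal density $1-a+a\bar q$, so this bound has mean $na$. Adding the contribution of $\mathcal S$ proves part 2. □

Below, $\bar G$ has density $\bar q$, and expectations include the average over $G$. By part 1, a bound on the limit superior of the averaged power also holds along some separable sequence.

**Lemma A.3.** *In the setting of Proposition 4.5, let $a$ be fixed or tend to 0, and consider procedures valid for all realizations of $G$.*

1. *If $\bar G(\pi>a+\varepsilon)\to0$ for every $\varepsilon>0$, the averaged power is at most $\alpha+o(1)$.*
2. *If $a$ is fixed and $\int1/\bar q$ is bounded, the averaged power has limit superior less than 1.*

*Proof.* 1) The sum of those $\pi(\boldsymbol\xi_i)$ that exceed $a+\varepsilon$ has mean $na\,\bar G(\pi>a+\varepsilon)=o(na)$. By Proposition 4.5,
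$$U\le(a+\varepsilon)R+o_P(na).$$
On the event $\mathcal A=\{U\ge\varepsilon na\}$ we have $R\ge\varepsilon na$, so $\mathrm{FDP}\ge1-a-\varepsilon-o_P(1)$. Validity gives
$$(1-a-\varepsilon)P(\mathcal A)\le(1-a)\alpha+o(1).$$
Since $\mathrm{Pow}\le\varepsilon+P(\mathcal A)+o(1)$, the claim follows on letting $\varepsilon\downarrow0$.

2) Let $\int1/\bar q\le C$ and $0<u<1$. The marginal density of $\boldsymbol\xi_i$ is at most 1 on $\{\bar q<u\}$, so $P(\bar q(\boldsymbol\xi_i)<u)\le Cu$. Off this set, $\pi\ge au$. Since $En_1=E\sum_i\pi(\boldsymbol\xi_i)$, Proposition 4.5 gives
$$E(n_1-U)\ \ge\ E\sum_{i\ \mathrm{accepted}}\pi(\boldsymbol\xi_i)-o(n)\ \ge\ au\big(E(n-R)-Cun\big)-o(n).$$
Suppose the averaged power tends to 1 along a subsequence. Then the left side is $o(n)$. As $u$ is arbitrary, $R/n\to1$ in probability. Hence $\mathrm{FDP}\ge1-n_1/R\to1-a$ in probability, which contradicts validity. □

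*Proof of the negative parts of Theorems 4.1 and 4.4.* The classes $\mathcal M_K$ and $\mathcal N_K$ contain $\mathcal P_K(r)$ when $r$ is the density of the upper-tail $p$-value of $N(1,1)$. So it suffices to treat $\mathcal P_K(r)$. If $K\ne o(L^2)$, pass to a subsequence on which $K/L^2$ is bounded away from 0.

Let $\omega$ be a random set containing each coordinate independently with probability
$$p=\frac{2L}{K\int r\log r},$$
and put $q_\omega=\prod_{k\in\omega}r(x_k)$. For large $n$ we have $p\le1/2$. The variable $\log q_\omega(\boldsymbol\xi)$ has mean $2L$ and variance at most $Kp\int r\log^2r=O(L)$. So (4.1) holds with $\rho=1/4$.

Here $\bar q=\prod_k\big(1+p(r(x_k)-1)\big)$. Put $v=\int(r-1)^2$. Using $1/(1+y)\le1-y+2y^2$ for $y\ge-1/2$,
$$\int\bar q^{\,2}=(1+p^2v)^K,\qquad \int1/\bar q\le(1+2p^2v)^K.$$
Since $Kp^2=O(L^2/K)$ is bounded, Lemma A.3(2) shows that (2.3) fails for small $\varepsilon$. If $K/L^2\to\infty$, then $\int(\bar q-1)^2\to0$, and Lemma A.3(1) shows that power collapses. □

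The sharp constants require a prior for which $T$ is the likelihood ratio statistic.

**Lemma A.4.** *Suppose $\kappa/L$ is bounded away from 0. Fix $\rho>0$, and put $u=(1+3\rho)L$ and $\lambda=\kappa/(\kappa+u)$. In each of $\mathcal P_K$ and $\mathcal N_K$ there is a random $q_\omega$ satisfying (4.1) with*
$$\bar q=\lambda^\kappa e^{(1-\lambda)T}.$$
*Under $\bar G$, the statistic $T$ is Gamma with shape $\kappa$ and rate $\lambda$. Hence $\log\bar q$ has mean $I_\kappa(u)$ and variance $u^2/\kappa$.*

*Proof.* For $\mathcal P_K$, let the coordinates $\omega_k$ be i.i.d., equal to 0 with probability $\lambda$ and otherwise exponential with rate $\lambda$. Let $q_\omega$ be uniform on $\prod_k(0,e^{-\omega_k}]$. Then $-\log\xi_k$ is $\omega_k$ plus an independent standard exponential variable. Its Laplace transform at $y$ is
$$\frac1{1+y}\Big(\lambda+\frac{(1-\lambda)\lambda}{\lambda+y}\Big)=\frac\lambda{\lambda+y}.$$
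So it is exponential with rate $\lambda$, which gives $\bar q$. Also, $\log q_\omega(\boldsymbol\xi)=\sum_k\omega_k$ has mean $u$ and variance at most $2u/\lambda=O(L)$.

For $\mathcal N_K$, take $\boldsymbol\mu\sim N(\mathbf 0,(u/\kappa)\,\mathrm{Id})$. Then $\boldsymbol X\sim N(\mathbf 0,\mathrm{Id}/\lambda)$, which gives $\bar q$. The log likelihood ratio is $|\boldsymbol\mu|^2/2+\boldsymbol\mu'(\boldsymbol X-\boldsymbol\mu)$. It has mean $u$ and variance $u^2/\kappa+2u=O(L)$.

In both cases Chebyshev's inequality gives (4.1). □

*Proof of Theorem 4.3, part 2.* For large $n$ we have $J_n\le\log(1/a)\le(1-c_0)L$. Since $J_n/L\to1$ whenever $\kappa/L\to0$, the ratio $\kappa/L$ is bounded away from 0.

By (A.5), we can fix $\rho>0$ so that $I_\kappa(u)\le(1-\rho)\log(1/a)$ for large $n$, where $u=(1+3\rho)L$. Also
$$u^2/\kappa\le2(1+u/\kappa)I_\kappa(u)=O(\log(1/a)).$$
For the prior in Lemma A.4, the variable $\log(a\bar q)$ under $\bar G$ thus has mean at most $-\rho\log(1/a)$ and variance $O(\log(1/a))$. So $\pi\to0$ in $\bar G$-probability, and Lemma A.3(1) applies. □

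*Proof of Theorem 4.2, part 2.* Use the prior in Lemma A.4, and put $\sigma'=(1+3\rho)\sigma$. Under $\bar G$, $\log\bar q$ converges in law to $\sigma'X-\sigma'^2/2$, where $X\sim N(\sigma',1)$. This is the log likelihood ratio in the two-group model with normal shift $\sigma'$.

In that model, let $\pi_*$ be the posterior probability of a false null at $X=z(\alpha,\sigma')$. The average posterior probability over $\{X>z(\alpha,\sigma')\}$ is $\gamma=1-(1-a)\alpha$, so $\pi_*<\gamma$. The marginal probability of this set is $a\Pi(\alpha,\sigma')/\gamma$. By weak convergence,
$$E\big(\pi(\boldsymbol\xi_1)-\pi_*\big)^+=a\int(1-\pi_*/\pi)^+\,d\bar G\ \longrightarrow\ a\,\Pi(\alpha,\sigma')\,(1-\pi_*/\gamma).$$
Proposition 4.5 now gives
$$EU\le\pi_*ER+na\,\Pi(\alpha,\sigma')(1-\pi_*/\gamma)+o(n).$$

The assumed bound on the FDP holds along every sequence in $\mathcal O_n$, and hence uniformly over $\mathcal O_n$. Therefore $\gamma\,ER\le EU+o(n)$. Combining the last two inequalities,
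$$EU\le na\,\Pi(\alpha,\sigma')+o(n).$$
Taking $\rho$ small completes the proof. □
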